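\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eb}{\overline{\epsilon}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The first four Milnor-Witt stems over $\R$ by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dugger and Isaksen that describes the
completed motivic stable homotopy groups $\hat\pi_{s,w}$ over $\R$ for
$0\le s-w\le 3$, together with their module structure over the Milnor-Witt
ring. The input is the corresponding groups over $\C$. We count orders in the
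long exact sequence for multiplication by $\rho$, and the count forces the
relations. No $\Ext$ groups or spectral sequence differentials over $\R$ are
computed.
\end{abstract}

\maketitle

\section{Introduction}

We work with motivic spectra over $\R$, completed at mod $2$ motivic
cohomology. Let $\hat\pi_{s,w}$ be the homotopy group of the completed sphere
in stem $s$ and weight $w$, and put
\[
\Pi_k^s=\hat\pi_{s,s-k},\qquad \Pi_k=\bigoplus_s\Pi_k^s .
\]
The graded group $\Pi_k$ is the \emph{$k$th Milnor-Witt stem}. Dugger and
Isaksen \cite{DI17} determined it as a $\Pi_0$-module for $k\le3$. Our aim is a
simpler proof of their result. For each $k$ in turn, we
\begin{enumerate}
\item lift generators from $\C$ to $\R$,
\item find the order of every group $\Pi_k^s$, and
\item deduce the relations from these orders.
\end{enumerate}

To state the result, let $\rho$ and $\eta$ be the usual elements of $\Pi_0$ in
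stems $-1$ and $1$, and set
\[
\omega=2+\rho\eta,\qquad A=\Z_2[\rho,\eta]/(\omega\rho,\omega\eta).
\]

\begin{thm}[Dugger-Isaksen]\label{thm:main}
The ring $\Pi_0$ is $A$. The next three Milnor-Witt stems have the following
presentations as $A$-modules.
\begin{enumerate}
\item $\Pi_1$ has generators $\theta,\nu$ in stems $1,3$, and relations
\[
2\theta=\rho^2\theta=8\nu=\eta\nu=0,\qquad \eta^2\theta=4\nu .
\]
\item $\Pi_2$ has generators $\lambda,\theta^2,\nu^2$ in stems $0,2,6$, and
relations
\[
\rho\lambda=2\theta^2=\eta^2\theta^2=2\nu^2=\eta\nu^2=0,\qquad
\eta\lambda=\rho\theta^2 .
\]
\item $\Pi_3$ has generators $\alpha,\beta,\sigma,\eb$ in stems $3,6,7,8$, and
relations
\begin{gather*}
8\alpha=\rho^4\alpha=\omega\beta=\omega\eb=0,\\
\eta\alpha=\rho^2\beta,\qquad \eta\beta=\rho\eb,\qquad
\eta^2\eb=\eta^3\sigma,\qquad 16\sigma=4\rho\eta\sigma .
\end{gather*}
\end{enumerate}
The individual groups are as in Table~\ref{tab:real}. In particular, $\sigma$
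has order $32$.
\end{thm}

The elements $\theta,\lambda,\alpha,\beta$ play the roles of the elements
called $\tau\eta$, $\tau^2\omega$, $\tau^2\nu$, $\tau\nu^2$ in \cite{DI17}.
There $\Pi_3$ is given by a diagram; we have normalized $\alpha$ and $\beta$ by
odd factors so that no units appear in its presentation.

\subsection{Counting in place of spectral sequences}
The proof in \cite{DI17} runs a $\rho$-Bockstein spectral sequence through
$d_7$ and resolves its hidden extensions with Massey products. It then shows
that the Adams spectral sequence collapses, and resolves extensions a second
time. We omit all of these steps. As a consequence, we do not recover the
$\Ext$ groups over $\R$ that were obtained there along the way.

We use instead that the $\C$-motivic groups are assembled from the kernel and
the cokernel of $\rho$. In negative stems $\Pi_k^s$ is the classical group
$\pi_k$, and moving up one stem changes the order by the ratio of a kernel to a
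cokernel. For $k=1$ and $k=2$, the obvious upper bounds on the kernels are just
large enough to reach the known order at the top, so they are all attained. For
$k=3$ we need three further classical facts: the $C_2$-transfer is injective,
and $\epsilon$ and $\mu$ are Toda brackets. The relations then follow because
$\rho\eta$ acts as $-2$ on every multiple of $\rho$ or $\eta$.

\subsection{The order of $\sigma$}
The argument explains why $\sigma$ has order $32$ rather than $16$. If
$8\omega\sigma$ were zero, then the bracket
$\langle\eta,\omega,8\sigma\rangle$ would lift the element $\mu$ from $\C$ to
$\R$. The order of $\Pi_3^s$ would then be halved at every step for large $s$,
which is impossible for a sequence of positive integers.

\subsection{Earlier work}
Two of our ideas are adapted from \cite{DI17}, where they are applied to $\Ext$
groups. One is to let the $\rho$-local answer control the $\rho$-torsion. The
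other is to show that a product is non-zero because some bracket cannot exist.
Our lift of $\tau\epsilon$ is also a variant of an argument given there.

The exact sequence is due to Behrens and Shah \cite{BS20} and, independently,
Isaksen, Kong, Wang, and Xu; see also \cite[Section 3]{BI22}. Belmont and
Isaksen \cite{BI22} use it alongside the two spectral sequences to reach
$\Pi_{11}$. Its $C_2$-equivariant analogue is much older \cite{AI82}. The
description of the negative stems is a completed form of a theorem of Bachmann
\cite{Bachmann18}. We include short direct proofs of both facts. The ring
$\Pi_0$ is due to Morel \cite{Morel04}. The first two higher stems are known
over general fields by the slice spectral sequence \cite{RSO19,RSO24}, and the
$\eta$-inverted groups over $\R$ are computed in \cite{GI16}. We do not use
these last three papers, nor any statement proved in \cite{DI17}.

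\subsection{Organization of the paper}
Section~\ref{sec:back} lists the results that we assume.
Section~\ref{sec:rho} proves three general facts about multiplication by
$\rho$. We compute $\Pi_0$, $\Pi_1$, and $\Pi_2$ in Section~\ref{sec:low}, and
$\Pi_3$ in Section~\ref{sec:three}. The tables are in Section~\ref{sec:tables}.

\subsection{Notation}
\begin{enumerate}
\item $\Gamma_k^s$ and $\Gamma_k$ are the analogues of $\Pi_k^s$ and $\Pi_k$
over $\C$.
\item $\pi_s$ is the $2$-completed classical stable stem.
\item $r\colon\Pi_k^s\to\Gamma_k^s$ is extension of scalars.
\item $U\colon\Gamma_k^s\to\pi_s$ is complex realization. We also write $U$ for
$Ur$.
\item $\Phi\colon\Pi_k^s\to\pi_k$ is real realization.
\item $x_\tp\in\Pi_k^k$ is the image of $x\in\pi_k$ under the constant functor,
so that $U(x_\tp)=\Phi(x_\tp)=x$.
\item $x\doteq y$ means that $x$ and $y$ differ by a unit of $\Z_2$.
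\end{enumerate}

\section{Background}\label{sec:back}

This section states everything that we take from the literature.

\subsection{The completion}\label{sub:completion}
Let $H$ be the mod $2$ motivic Eilenberg-Mac Lane spectrum, let $I$ be the
fiber of $S\to H$, and let $P_n$ be the cofiber of $I^{\wedge n}\to S$. The
completed sphere is the limit of the $P_n$. Over both $\R$ and $\C$ it has the
same homotopy groups as the $2$-completed sphere \cite{HKO11}. We therefore
work in the $2$-complete categories, and follow every functor by
$2$-completion. The maps $r$, $U$, $\Phi$ then come from exact monoidal
functors, so they respect products and Toda brackets up to sign.

By Voevodsky's calculations \cite{V03a,V03b,V10}, the ring $\pi_{*,*}H$ is
$\F_2[\tau,\rho]$ over $\R$ and $\F_2[\tau]$ over $\C$, with $\tau$ in degree
$(0,-1)$. The fiber $H\wedge I^{\wedge n}$ of $P_{n+1}\to P_n$ is a wedge of
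spectra $\Sigma^{p,q}H$ with $p\ge0$ and $p\ge q$, and only finitely many
summands have a given value of $p-q$. Hence $\pi_{s,s-k}P_n$ is finite. It is
zero if $k<0$, and it is zero if $s$ is large relative to $k$ and $n$. It
follows that
\[
\Pi_k^s=\lim_n\pi_{s,s-k}P_n,
\]
and that $\Pi_k=0$ for $k<0$.

The $C_2$-equivariant realization of $H$ is the Bredon spectrum
$H\underline{\F}_2$ \cite{HO16}. Taking geometric fixed points \cite{HK01}, we
see that the real realization $\Phi H$ is a ring spectrum with homotopy
$\F_2[t]$, where $t=\Phi(\tau)$ has degree $1$.

\subsection{Some elements over $\R$}
Morel's relations \cite{Morel04} say that $\rho\eta=\eta\rho$ and
$\omega\rho=\omega\eta=0$. Thus each $\Pi_k$ is an $A$-module, and
$\rho\eta x=-2x$ whenever $\omega x=0$. We have
\[
r(\rho)=0,\quad r(\omega)=2,\qquad
\Phi(\rho)=1,\quad \Phi(\omega)=0,\quad \Phi(\eta)=-2 .
\]

The Hopf maps $\nu\in\Pi_1^3$ and $\sigma\in\Pi_3^7$ are the Hopf constructions
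on the norm one quadrics in the split quaternions and octonions \cite{DI13}.
The complex points of these quadrics are equivalent to $S^3$ and $S^7$, and the
real points to $S^1$ and $S^3$. A unital multiplication on a sphere gives Hopf
invariant one. So $U\nu$, $U\sigma$, $\Phi\nu$, $\Phi\sigma$ generate $\pi_3$,
$\pi_7$, $\pi_1$, $\pi_3$ respectively. We put
\[
g=\Phi(\sigma)\in\pi_3\cong\Z/8,\qquad\text{so that}\qquad \Phi(\nu^3)=4g .
\]

\subsection{The groups over $\C$}
Table~\ref{tab:complex} lists $\Gamma_k$ for $k\le4$. These groups are computed
in \cite{DI10,Isaksen19} for $s\le13$, and multiplication by $\eta$ is an
isomorphism on them from stem $13$ onward \cite{GhI17}. The $\C$-motivic Adams
spectral sequence has no differentials in this range, so this is essentially
the same input as in \cite{DI17}. We keep the names $\eta,\nu,\sigma$ for the
images of these elements under $r$. The map $U\colon\Gamma_k^s\to\pi_s$ is an
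isomorphism for $0\le s\le2k+2$ \cite{GhI17}. The elements $\tau,\epsilon,\mu$
realize to $1$ and to Toda's $\epsilon,\mu$, and
\[
4\nu=\tau\eta^3,\qquad \eta\nu=0,\qquad \eta\epsilon=\eta^2\sigma+\nu^3 .
\]

\subsection{Three classical facts}\label{sub:classical}
In $\pi_*$ we have \cite{Toda62}
\[
\langle\eta,2,\nu^2\rangle=\epsilon+\eta\pi_7,\qquad
\langle\eta,2,8\sigma\rangle=\mu+\eta\pi_8 .
\]
The third fact is that the transfer $\pi_*\to\pi_*^{C_2}$ is injective. Under
the tom Dieck splitting $\pi_*^{C_2}\cong\pi_*\oplus\pi_*((BC_2)_+)$
\cite{tD75}, it is the split inclusion given by a point of $BC_2$.

\section{Multiplication by $\rho$}\label{sec:rho}

The three propositions in this section hold in every Milnor-Witt stem. Each is
proved by looking at $H$ and passing up the tower $P_n$.

\begin{prop}\label{prop:exact}
There is a long exact sequence
\[
\cdots\to\Pi_k^{s+1}\xrightarrow{\ \rho\ }\Pi_k^s\xrightarrow{\ r\ }\Gamma_k^s
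\xrightarrow{\ \partial\ }\Pi_{k-1}^s\xrightarrow{\ \rho\ }\Pi_{k-1}^{s-1}
\to\cdots
\]
in which $\partial(r(x)y)\doteq x\,\partial(y)$.
\end{prop}

\begin{proof}
Let $E=\Sigma^\infty_+\Spec\C$. The homotopy groups of $X\wedge E$ are those of
the extension of $X$ to $\C$, and the unit $S\to E$ induces $r$. Since
$r(\rho)=0$, the unit extends to a map $\phi\colon S/\rho\to E$. On homotopy
groups, $H\wedge\phi$ is the evident isomorphism
$\F_2[\tau,\rho]/\rho\to\F_2[\tau]$. By the five lemma, $P_n\wedge\phi$ induces
an isomorphism for each $n$, and hence so does $\phi$. Now take the long exact
sequence of $S^{-1,-1}\to S\to S/\rho$, which consists of
$\hat\pi_{*,*}$-module maps.
\end{proof}

\begin{prop}\label{prop:nakayama}
Let $N$ be a graded $\Z_2[\rho]$-submodule of $\Pi_k$ that is finitely
generated over $\Z_2$ in each stem. If $r(N^s)=r(\Pi_k^s)$ for all $s\ge m$,
then $N^s=\Pi_k^s$ for all $s\ge m$.
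\end{prop}

\begin{proof}
For $s\ge m$, exactness gives $\Pi_k^s=N^s+\rho^j\Pi_k^{s+j}$ for every $j$.
For fixed $n$, the second term maps to zero in $\pi_{*,*}P_n$ once $j$ is
large. So $N^s$ is dense in the profinite group $\Pi_k^s$. It is also compact.
\end{proof}

In particular, finitely many elements generate $\Pi_k$ over $A$ as soon as
their images generate $r(\Pi_k)$ over $\Z_2[\eta]$.

\begin{prop}\label{prop:negative}
The map $\Phi\colon\Pi_k^s\to\pi_k$ is an isomorphism for $s<0$.
\end{prop}

\begin{proof}
Consider $\pi_{s,w}X\to\pi_{s-w}\Phi X$. For $X=H$ it is bijective when
$s\le0$, by Section~\ref{sub:completion}. The same holds for
$X=H\wedge I^{\wedge n}$, since all of its summands have $p\ge0$. The property
of being bijective for $s<0$ and surjective for $s=0$ is preserved by
extensions, so it holds for $X=P_n$. The spectra $\Phi P_n$ have finite
homotopy groups, and they form the Adams tower of a connective ring spectrum
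with $\pi_0=\F_2$. Their limit is therefore the $2$-complete sphere
\cite[Theorem 6.6]{Bousfield79}. Pass to the limit.
\end{proof}

\subsection{Counting}
For a fixed $k$, write
\[
n_s=|\Pi_k^s|,\qquad a_s=|r(\Pi_k^s)|,\qquad b_s=|\partial(\Gamma_{k+1}^s)| .
\]
These are the orders of $\Pi_k^s$, of the cokernel of $\rho$ in stem $s$, and
of the kernel of $\rho$ in stem $s$. Whenever $n_{s-1}$ and $b_s$ are finite,
\begin{equation}\label{eq:count}
n_s=n_{s-1}\,b_s/a_{s-1}.
\end{equation}

Say that an element over $\C$ \emph{descends} if it lies in the image of $r$,
or equivalently in the kernel of $\partial$. Products of such elements descend.
The elements $\eta,\nu,\sigma$ descend, and so do
\[
\tau\eta=r(\eta_\tp)\qquad\text{and}\qquad\tau^2\nu\doteq r(g_\tp),
\]
where $\eta_\tp$ comes from the generator of $\pi_1$.

\begin{lemma}\label{lem:stem0}
If $r(\Pi_k^0)=0$, then $2\tau^{k+1}$ descends.
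\end{lemma}

\begin{proof}
The group $\Pi_k^0=\rho\Pi_k^1$ is killed by $\omega$, so
$\partial(2\tau^{k+1})\doteq\omega\,\partial(\tau^{k+1})=0$.
\end{proof}

\section{The Milnor-Witt modules $\Pi_0$, $\Pi_1$, and $\Pi_2$}\label{sec:low}

The ring $A$ is free over $\Z_2$ on $1$, $\rho\eta$, and the positive powers of
$\rho$ and of $\eta$. From this one sees directly that the modules presented in
parts (1) and (2) of Theorem~\ref{thm:main} are spanned by the entries of
Table~\ref{tab:real}, with at most the orders shown. So in each case it is
enough to find generators, check the relations, and check that the groups are
as large as the table claims.

\subsection{The zeroth Milnor-Witt module}
The powers of $\eta$ span $\Gamma_0$, so $A\to\Pi_0$ is onto by
Proposition~\ref{prop:nakayama}. It is injective because $\Phi(\rho^i)=1$ and
$\Phi(\eta^i)=(-2)^i$, while $(U,\Phi)$ sends $1$ and $\omega$ to $(1,1)$ and
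$(2,0)$.

The kernel of $\rho$ on $A$ is $\Z_2\omega$. Therefore
$\partial(\tau)\doteq\omega$, and $\partial$ vanishes on $\Gamma_1^s$ for
$s>0$. For every $x$ we obtain
\begin{equation}\label{eq:tau}
\partial(\tau\,r(x))\doteq\omega x .
\end{equation}

\subsection{The first Milnor-Witt module}
We have just seen that $r(\Pi_1)$ is the part of $\Gamma_1$ in positive stems.
Put $\theta=\eta_\tp+\rho^2\nu$, so that $r(\theta)=\tau\eta$ and
$\Phi(\theta)=0$. By Proposition~\ref{prop:nakayama}, the elements $\theta$ and
$\nu$ generate $\Pi_1$, and $\Pi_1^s=0$ for $s>3$.

Hence $\eta\nu=0$, and $r\colon\Pi_1^3\to\Gamma_1^3$ is an isomorphism. This
gives $8\nu=0$ and $\eta^2\theta=4\nu$. Next,
$2\theta=2\rho^2\nu=-\rho^3\eta\nu=0$. Finally, $\rho^2\theta=0$ by
Proposition~\ref{prop:negative}.

Now count. We have $n_{-1}=2$ and $n_3=8$, with $a_{-1}=a_0=1$ and $a_1=a_2=2$.
So \eqref{eq:count} gives $b_0b_1b_2b_3=16$. The elements $2\tau^2$,
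$\tau^2\eta^2$, and $4\tau\nu=\tau^2\eta^3$ descend, the first by
Lemma~\ref{lem:stem0}. Therefore
\[
b_0\le2,\qquad b_1\le2,\qquad b_2=1,\qquad b_3\le4,
\]
and all of these must be equalities. It follows that $(n_0,n_1,n_2)=(4,8,4)$,
which proves part (1).

\subsection{The second Milnor-Witt module}
The values of $b_s$ just found show that $r(\Pi_2)$ is generated over
$\Z_2[\eta]$ by $2\tau^2$, $\tau^2\eta^2$, and $\nu^2$. Choose $x$ with
$r(x)=2\tau^2$. By \eqref{eq:tau} we have $2\partial(\tau^3)\doteq\omega x$, so
$r\partial(\tau^3)\doteq2\tau^2$. Let $\lambda$ be the unit multiple of
$\partial(\tau^3)$ with $r(\lambda)=2\tau^2$. Then $\rho\lambda=0$, and
$\lambda,\theta^2,\nu^2$ generate $\Pi_2$ by Proposition~\ref{prop:nakayama}.
The same proposition gives $\Pi_2^s=0$ for $s>6$.

Thus $\Pi_2^6\cong\Gamma_2^6$, and $2\nu^2=\eta\nu^2=0$. For $s=4,5,6$ the
group $\Pi_2^s$ is generated by $\rho^{6-s}\nu^2$, which is non-zero because
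$\Phi(\nu^2)\ne0$. So $n_4=2$, and $b_s=1$ for $s\ge4$. Also $b_3=1$, since
$\tau^2\nu$ descends.

In stem zero we have $\Pi_2^0=\Z_2\lambda\oplus\rho\Pi_2^1$, and the first
summand is the kernel of $\rho$. The second summand is therefore isomorphic to
$\Pi_2^{-1}\cong\Z/2$, and $n_1=2b_1$. Since $a_1=1$ and $a_2=a_3=2$, formula
\eqref{eq:count} gives $2=n_4=2b_1b_2/4$. Both $\Gamma_3^1$ and $\Gamma_3^2$
have order $2$, so $b_1=b_2=2$. Hence $(n_1,n_2,n_3)=(4,8,4)$.

The relations $2\theta^2=0$ and $\eta^2\theta^2=4\nu\theta=0$ follow from part
(1). The kernel of $\Phi$ on $\Pi_2^1$ has order $2$, and it contains
$\eta\lambda$ and $\rho\theta^2$. The first of these is
$\partial(\tau^3\eta)$, which is non-zero. The second is also non-zero, because
the kernel of $\rho$ on $\Pi_2^2$ is generated by
$\partial(\tau^3\eta^2)=\eta^2\lambda$, and
$r(\eta^2\lambda)=0\ne r(\theta^2)$. So $\eta\lambda=\rho\theta^2$. This proves
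part (2).

\section{The third Milnor-Witt module}\label{sec:three}

The last computation showed that $\partial$ is injective on $\Gamma_3^s$ for
$s\le2$ and zero for $s\ge3$. In other words, $r(\Pi_3)$ is the part of
$\Gamma_3$ in stems $s\ge3$. This gives the row $a_s$ of
Table~\ref{tab:count}. We begin by finding the other two rows.

\begin{lemma}\label{lem:orders}
For $k=3$, the numbers $b_s$ and $n_s$ are as in Table~\ref{tab:count}.
Moreover, $\eta^3\partial(\tau^4)\ne0$, and $\omega\sigma$ has order $16$.
\end{lemma}

\begin{proof}
We compute $\partial$ on $\Gamma_4^s$.

\emph{Stems $0$ to $3$.} Equivariant realization takes $\omega$ to the element
of the Burnside ring with underlying degree $2$ and fixed degree $0$, which is
$[C_2]$. It therefore takes $4\omega g_\tp$ to the transfer of $4g$, which is
non-zero by Section~\ref{sub:classical}. By \eqref{eq:tau},
\[
\eta^3\partial(\tau^4)\doteq\partial(\tau^4\eta^3)=\partial(4\tau^3\nu)
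\doteq4\omega g_\tp\ne0 .
\]
Hence $\partial$ is injective in stems $1$, $2$, $3$, and
$\partial(\tau^4)\ne0$. Lemma~\ref{lem:stem0} then gives $b_0=2$.

\emph{Stems $6$ and $8$.} The products $\tau^2\nu\cdot\nu$ and
$\tau\eta\cdot\sigma$ descend. Since $2\theta=2\nu^2=0$, the bracket
$\langle\theta,2,\nu^2\rangle\subseteq\Pi_4^8$ is defined. The map $U$ carries
it into $\epsilon+\eta\pi_7$, so $\tau\epsilon$ descends as well. Thus
$b_6=b_8=1$.

\emph{Stems $s\ge9$.} By the previous case, $\eta\Gamma_4^8$ descends. So
$\partial(\Gamma_4^s)$ is generated by $\eta^{s-9}\partial(\mu)$, and
$b_s\le2$. In particular every $b_s$ is finite, and so is every $n_s$. If one
of the elements $\eta^{j}\partial(\mu)$ were zero, then all later ones would
be, and \eqref{eq:count} would give $n_s=n_{s-1}/2$ for all large $s$. This is
impossible, so $b_s=2$. In particular, $\mu$ does not descend.

\emph{Stem $7$.} By \eqref{eq:tau} we have
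$\partial(\tau\sigma)\doteq\omega\sigma$. Suppose that $8\omega\sigma=0$. Then
$\langle\eta,\omega,8\sigma\rangle\subseteq\Pi_4^9$ is defined, and $U$ carries
it into $\mu+\eta\pi_8$. So some element of $\mu+\eta\Gamma_4^8$ descends. Then
$\mu$ descends, which is a contradiction. Hence $\omega\sigma$ has order
$16=b_7$.

The orders $n_s$ now follow from \eqref{eq:count}, starting with $n_s=8$ for
$s<0$.
\end{proof}

Let $T^s$ be the kernel of $\Phi\colon\Pi_3^s\to\pi_3$. An element $x$ lies in
$T^s$ if and only if $\rho x$ lies in $T^{s-1}$. Table~\ref{tab:count} shows
that $\rho$ is injective on $\Pi_3^s$ for $s=4,5,6,8$. So $\omega$ annihilates
these four groups, and $\rho\eta$ acts on them as $-2$.

\begin{lemma}\label{lem:upper}
The group $T^8$ is cyclic of order $8$. It has a generator $\eb$ such that
$r(\eb)=\epsilon$ and $\eta\eb=\eta^2\sigma+\nu^3$. Moreover,
\[
\eta^2\eb=\eta^3\sigma,\qquad
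16\sigma=8\omega\sigma=4\rho\eb=4\rho\eta\sigma .
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:nakayama} with $N=A\sigma$ and $m=10$. It shows
that $\eta^3\sigma$ generates $\Pi_3^{10}$, so this element has order $8$. The
kernel of $r$ on $\Pi_3^9$ is then generated by
$\rho\eta^3\sigma=-2\eta^2\sigma$.

Choose $\eb$ with $r(\eb)=\epsilon$. The element $\eta\eb-\eta^2\sigma-\nu^3$
is killed by $r$, so we can make it zero by changing $\eb$ by an even multiple
of $\eta\sigma$. Applying $\Phi$ then gives $-2\Phi(\eb)=4g+4g=0$. The element
$\rho\nu^3$ is killed by $r$ and by $\eta$, and $\Phi(\rho\nu^3)=4g$. After
adding it to $\eb$ if necessary, we have $\eb\in T^8$.

Since $\eta\nu=0$, we get $\eta^2\eb=\eta^3\sigma$. So $\eb$ has order at least
$8$. On the other hand, $\Phi(\eta\sigma)=-2g$ has order $4$, so
$|T^8|\le n_8/4=8$. Therefore $T^8$ is cyclic of order $8$ on $\eb$.
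Multiplying $\eta^2\eb=\eta^3\sigma$ by $\rho^2$ gives $4\eb=4\eta\sigma$, and
hence $8\eta\sigma=0$.

The element $8\omega\sigma$ has order $2$ and is killed by both $r$ and $\Phi$.
So it is $\rho$ times the unique element of order $2$ in $T^8$. That is,
$8\omega\sigma=4\rho\eb=4\rho\eta\sigma$. Finally,
$8\omega\sigma=16\sigma+8\rho\eta\sigma=16\sigma$.
\end{proof}

\begin{lemma}\label{lem:lower}
There are elements $\alpha\in T^3$ and $\beta\in T^6$ such that
$r(\alpha)\doteq\tau^2\nu$, $r(\beta)=\tau\nu^2$, and
\[
\eta\beta=\rho\eb,\qquad \eta\alpha=\rho^2\beta,\qquad
8\alpha=\rho^4\alpha=0 .
\]
\end{lemma}

\begin{proof}
For $s\le7$ we have $\Pi_3^s=T^s+\Z_2\,\rho^{7-s}\sigma$. So $T^4$ and $T^6$
have order $8$, and $\rho^2\colon T^6\to T^4$ is an isomorphism.

The element $\partial(\tau^4)$ is killed by $\rho$, so it lies in $T^0$. Since
$r(\Pi_3^s)=0$ for $s\le2$, it equals $\rho^3y$ for some $y\in T^3$. By
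Lemma~\ref{lem:orders},
\[
0\ne\eta^3\rho^3y=4\rho\eta y .
\]
Thus $\eta y$ has order $8$ and generates $T^4$.

Put $\alpha'=\rho^4\sigma-g_\tp$. This element lies in $T^3$, and $r(\alpha')$
generates $\Gamma_3^3$. So $y=c\alpha'+\rho y'$ with $c\in\Z$ and $y'\in T^4$.
Then $\eta y=c\eta\alpha'-2y'$, which shows that $\eta\alpha'$ also generates
$T^4$.

Let $\beta$ generate the cyclic group $T^6$. Since $r(\rho\sigma)=0$, we must
have $r(\beta)=\tau\nu^2$. Then $r(\eta\beta)=0$, so $\eta\beta=d\rho\eb$ for
some $d\in\Z$. Multiply by $\rho$ to get $-2\beta=d\rho^2\eb$. The left side
has order $4$, while $4\rho^2\eb=8\rho\omega\sigma=0$. Hence $d$ is odd, and we
can rescale $\beta$ so that $\eta\beta=\rho\eb$.

Both $\rho^2\beta$ and $\eta\alpha'$ generate $T^4$, so some odd multiple
$\alpha$ of $\alpha'$ satisfies $\eta\alpha=\rho^2\beta$. The element
$\rho^4\alpha$ lies in $T^{-1}$, which is zero by
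Proposition~\ref{prop:negative}. Multiplying $16\sigma=4\rho\eta\sigma$ by
$\rho$ gives $24\rho\sigma=0$, so $8\rho\sigma=0$. Since $8g=0$ as well, we
conclude that $8\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Proposition~\ref{prop:nakayama}, the elements $\alpha,\beta,\sigma,\eb$
generate $\Pi_3$. They satisfy the stated relations by Lemmas~\ref{lem:upper}
and~\ref{lem:lower}, and because $\omega$ annihilates stems $6$ and $8$. So the
presented module $M$ maps onto $\Pi_3$.

Multiplying the relations by powers of $\rho$ and $\eta$ gives the following
identities in $M$:
\begin{align*}
&8\rho\sigma=8\eta\sigma=32\sigma=0
  &&\text{from } 16\sigma=4\rho\eta\sigma,\\
&2\eta\eb=2\eta^2\sigma,\quad 4\eb=4\eta\sigma
  &&\text{from } \eta^2\eb=\eta^3\sigma,\\
&\rho^2\eb=-2\beta,\quad\text{hence } 8\beta=-4\rho^2\eta\sigma=0
  &&\text{from } \eta\beta=\rho\eb,\\
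&\rho^4\beta=-2\rho\alpha
  &&\text{from } \eta\alpha=\rho^2\beta,\\
&2\rho^3\alpha=4\rho^2\alpha=0
  &&\text{from } \rho^4\alpha=0 .
\end{align*}
The relations eliminate all multiples of $\eta\alpha$, $\eta\beta$,
$\eta^2\eb$, and $\rho\eta\eb$. The identities eliminate all multiples of
$\rho^2\eb$ and $\rho^4\beta$. What remains shows that $M^s$ is spanned by the
entries of Table~\ref{tab:real}, with at most the orders shown there. In every
stem the product of these orders is the number $n_s$ in
Table~\ref{tab:count}. Hence $M\to\Pi_3$ is an isomorphism, and each group is
the direct sum displayed in Table~\ref{tab:real}.
\end{proof}

\begin{remark}
The arXiv version of \cite{DI17} names $\rho\eta\sigma$ as the generator of one
summand $\Z/4$ of $\hat\pi_{7,4}$. In fact $4\rho\eta\sigma=16\sigma\ne0$, as
the hidden $\eta$ extension recorded there also implies. The generator should
be $\rho\eta\sigma-4\sigma$. The group $\Z/32\oplus\Z/4\oplus\Z/4$ is
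unaffected.
\end{remark}

\section{Tables}\label{sec:tables}

In Tables~\ref{tab:complex} and~\ref{tab:real}, each group is the direct sum of
the cyclic groups generated by the listed elements. An element has order $2$
unless its order is given in parentheses, and $(\infty)$ marks a copy of
$\Z_2$. Blank entries are zero.

\begin{table}[ht]
\caption{The groups $\Gamma_k^s$ over $\C$. They vanish for $s<0$.}
\label{tab:complex}
\begin{tabular}{llllll}
\toprule
$s$ & $k=0$ & $k=1$ & $k=2$ & $k=3$ & $k=4$\\
\midrule
$0$ & $1\,(\infty)$ & $\tau\,(\infty)$ & $\tau^2\,(\infty)$ &
  $\tau^3\,(\infty)$ & $\tau^4\,(\infty)$\\
$1,2$ & $\eta^s$ & $\tau\eta^s$ & $\tau^2\eta^s$ & $\tau^3\eta^s$ &
  $\tau^4\eta^s$\\
$3$ & $\eta^3$ & $\nu\,(8)$ & $\tau\nu\,(8)$ & $\tau^2\nu\,(8)$ &
  $\tau^3\nu\,(8)$\\
$4,5$ & $\eta^s$ & & & & \\
$6$ & $\eta^6$ & & $\nu^2$ & $\tau\nu^2$ & $\tau^2\nu^2$\\
$7$ & $\eta^7$ & & & $\sigma\,(16)$ & $\tau\sigma\,(16)$\\
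$8$ & $\eta^8$ & & & $\eta\sigma,\ \epsilon$ &
  $\tau\eta\sigma,\ \tau\epsilon$\\
$9$ & $\eta^9$ & & & $\eta^2\sigma,\ \eta\epsilon$ &
  $\tau\eta^2\sigma,\ \tau\eta\epsilon,\ \mu$\\
$\ge10$ & $\eta^s$ & & & $\eta^{s-7}\sigma$ & $\eta^{s-9}\mu$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The groups $\Pi_k^s$ over $\R$.}
\label{tab:real}
\begin{tabular}{llll}
\toprule
$s$ & $k=1$ & $k=2$ & $k=3$\\
\midrule
$<0$ & $\rho^{3-s}\nu$ & $\rho^{6-s}\nu^2$ & $\rho^{7-s}\sigma\,(8)$\\
$0$ & $\rho^3\nu,\ \rho\theta$ & $\rho^6\nu^2,\ \lambda\,(\infty)$ &
  $\rho^7\sigma\,(8),\ \rho^3\alpha$\\
$1$ & $\rho^2\nu,\ \theta,\ \rho\eta\theta$ & $\rho^5\nu^2,\ \rho\theta^2$ &
  $\rho^6\sigma\,(8),\ \rho^2\alpha\,(4)$\\
$2$ & $\rho\nu,\ \eta\theta$ & $\rho^4\nu^2,\ \theta^2,\ \rho\eta\theta^2$ &
  $\rho^5\sigma\,(8),\ \rho\alpha\,(8)$\\
$3$ & $\nu\,(8)$ & $\rho^3\nu^2,\ \eta\theta^2$ &
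  $\rho^4\sigma\,(8),\ \rho^3\beta\,(8),\ \alpha\,(8)$\\
$4,5,6$ & & $\rho^{6-s}\nu^2$ &
  $\rho^{7-s}\sigma\,(8),\ \rho^{6-s}\beta\,(8)$\\
$7$ & & & $\sigma\,(32),\ \rho\eta\sigma-4\sigma\,(4),\
  \rho\eb-4\sigma\,(4)$\\
$8$ & & & $\eta\sigma\,(8),\ \eb-\eta\sigma\,(4)$\\
$9$ & & & $\eta^2\sigma\,(8),\ \eta\eb-\eta^2\sigma$\\
$\ge10$ & & & $\eta^{s-7}\sigma\,(8)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The count for $\Pi_3$.}
\label{tab:count}
\begin{tabular}{l|cccccccccccc}
\toprule
$s$ & $<0$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & $\ge10$\\
\midrule
$a_s$ & 1 & 1 & 1 & 1 & 8 & 1 & 1 & 2 & 16 & 4 & 4 & 2\\
$b_s$ & 1 & 2 & 2 & 2 & 8 & 1 & 1 & 1 & 16 & 1 & 2 & 2\\
$n_s$ & 8 & 16 & 32 & 64 & 512 & 64 & 64 & 64 & 512 & 32 & 16 & 8\\
\bottomrule
\end{tabular}
\end{table}

\clearpage

\begin{thebibliography}{99}

\bibitem{AI82} S. Araki and K. Iriye, \emph{Equivariant stable homotopy groups
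of spheres with involutions, I}, Osaka J. Math. \textbf{19} (1982).

\bibitem{Bachmann18} T. Bachmann, \emph{Motivic and real \'etale stable
homotopy theory}, Compos. Math. \textbf{154} (2018).

\bibitem{BS20} M. Behrens and J. Shah, \emph{$C_2$-equivariant stable homotopy
from real motivic stable homotopy}, Ann. K-Theory \textbf{5} (2020).

\bibitem{BI22} E. Belmont and D. C. Isaksen, \emph{$\R$-motivic stable stems},
J. Topol. \textbf{15} (2022).

\bibitem{Bousfield79} A. K. Bousfield, \emph{The localization of spectra with
respect to homology}, Topology \textbf{18} (1979).

\bibitem{tD75} T. tom Dieck, \emph{Orbittypen und \"aquivariante Homologie II},
Arch. Math. \textbf{26} (1975).

\bibitem{DI10} D. Dugger and D. C. Isaksen, \emph{The motivic Adams spectral
sequence}, Geom. Topol. \textbf{14} (2010).

\bibitem{DI13} D. Dugger and D. C. Isaksen, \emph{Motivic Hopf elements and
relations}, New York J. Math. \textbf{19} (2013).

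\bibitem{DI17} D. Dugger and D. C. Isaksen, \emph{Low-dimensional Milnor-Witt
stems over $\R$}, Ann. K-Theory \textbf{2} (2017); arXiv:1502.01007.

\bibitem{GhI17} B. Gheorghe and D. C. Isaksen, \emph{The structure of motivic
homotopy groups}, Bol. Soc. Mat. Mex. \textbf{23} (2017).

\bibitem{GI16} B. J. Guillou and D. C. Isaksen, \emph{The $\eta$-inverted
$\R$-motivic sphere}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem{HO16} J. Heller and K. Ormsby, \emph{Galois equivariance and stable
motivic homotopy theory}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{HK01} P. Hu and I. Kriz, \emph{Real-oriented homotopy theory and an
analogue of the Adams-Novikov spectral sequence}, Topology \textbf{40} (2001).

\bibitem{HKO11} P. Hu, I. Kriz, and K. Ormsby, \emph{Convergence of the motivic
Adams spectral sequence}, J. K-Theory \textbf{7} (2011).

\bibitem{Isaksen19} D. C. Isaksen, \emph{Stable stems}, Mem. Amer. Math. Soc.
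\textbf{262} (2019).

\bibitem{Morel04} F. Morel, \emph{On the motivic $\pi_0$ of the sphere
spectrum}, in: Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004.

\bibitem{RSO19} O. R\"ondigs, M. Spitzweck, and P. A. {\O}stv{\ae}r, \emph{The
first stable homotopy groups of motivic spheres}, Ann. of Math. \textbf{189}
(2019).

\bibitem{RSO24} O. R\"ondigs, M. Spitzweck, and P. A. {\O}stv{\ae}r, \emph{The
second stable homotopy groups of motivic spheres}, Duke Math. J. \textbf{173}
(2024).

\bibitem{Toda62} H. Toda, \emph{Composition methods in homotopy groups of
spheres}, Ann. of Math. Studies 49, Princeton Univ. Press, 1962.

\bibitem{V03a} V. Voevodsky, \emph{Reduced power operations in motivic
cohomology}, Publ. Math. IH\'ES \textbf{98} (2003).

\bibitem{V03b} V. Voevodsky, \emph{Motivic cohomology with
$\Z/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003).

\bibitem{V10} V. Voevodsky, \emph{Motivic Eilenberg-MacLane spaces}, Publ.
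Math. IH\'ES \textbf{112} (2010).

\end{thebibliography}

\end{document}
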